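\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\bar}[1]{\overline{#1}}

\title[Equidistribution for types of growing depth]{$p$-adic equidistribution of Hecke eigenvalues for types of growing depth}
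\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F33, 11F85, 11R23}

\begin{document}

\begin{abstract}
We consider automorphic forms of level $p^n$ with a fixed irreducible residual representation, on a definite unitary group of any rank or on a definite quaternion algebra. We prove that their Hecke eigenvalues become $p$-adically equidistributed as $n$ grows, both at a fixed scale and at the scale of $\zeta_{p^n}-1$. The second limit exists also in families of supercuspidal types, and it satisfies a formula of Breuil--M\'ezard type. As a consequence, conjugate discrete series extended types have in general the same limit distribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and $\bar\rho$ a modular Galois representation in characteristic $p$. The number of automorphic forms that lift $\bar\rho$ and have a given weight and type $\sigma$ at $p$ is a linear function of the reduction $\bar\sigma$ of $\sigma$. The Breuil--M\'ezard conjecture (\cite{BM}, \cite{Kis}) is the local form of this fact. Rozensztajn \cite{Roz} established it for discrete series extended types in the cases where it was known for inertial types, and found that two conjugate extended types usually have the same multiplicity. These results count the lifts of $\bar\rho$. In this article we ask how the lifts are distributed.

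For the archimedean absolute value the answer is classical. As the level grows, Hecke eigenvalues become equidistributed for the Plancherel measure (\cite{Ser}, \cite{CDF}, \cite{Shi}). For the $p$-adic absolute value and level $p^n$, the known results concern the operator $U_p$ on forms of finite slope. For $\GL_2$, its slopes form arithmetic progressions with step of order $p^{-n}$ (\cite{BK}, \cite{LWX}; see \cite{An} for the corresponding deformation rings). In higher rank there are bounds for its Newton polygon \cite{Ye}. These results use eigenvarieties, which do not see supercuspidal forms. We know of no earlier limit law in such a tower for the Hecke operators away from $p$, even for $\GL_2$.

We prove such a law in every rank and for every $p$, with no condition on $\bar\rho$ at $p$. Let $G$ be a definite unitary group, or the projective unit group of a definite quaternion algebra, over a totally real field (Paragraph \ref{global} gives the exact setting). Let $K$ be a small compact open subgroup of $G$ at some places above $p$, of dimension $d$, and let $K_n=K^{p^n}$. Suppose $\bar\rho$ absolutely irreducible, and let $S_n(\sigma)_{\bar\rho}$ be the space of forms of level $K_n$ with coefficients in $\sigma$ that lift $\bar\rho$. Put $e_n=p^{n-1}(p-1)$.

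\begin{theo*}
Let $t_1,\dots,t_k$ be Hecke operators away from $p$ with $p$-integral coefficients. As $n\to\infty$, the measures
\[
p^{-nd}\sum_{f}\delta_{(e_nv_p(t_1(f)),\dots,e_nv_p(t_k(f)))}
\]
on $[0,\infty]^k$ converge weakly, where $f$ runs through a basis of eigenforms of $S_n(\sigma)_{\bar\rho}$. The limit depends only on the class of $\bar\sigma$ in the Grothendieck group, and it is a linear function of this class.
\end{theo*}

The precise statements are Theorems \ref{main} and \ref{linear}. They give a limit measure on a Berkovich space of systems of eigenvalues in characteristic $p$. They also treat separately the forms that transform by a given character of $K_{\lceil n/2\rceil}$, for all characters outside a set of density zero. So they apply to families of forms that are supercuspidal at $p$. Without the factor $e_n$ the eigenvalues are equidistributed too (Theorem \ref{coarse}), but this limit carries less information, because the forms move towards the boundary of their residue disc.

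When $K$ is abelian, questions of this kind go back to Iwasawa and to Cuoco and Monsky \cite{CM}: one evaluates a fixed power series at roots of unity. When $K$ is not abelian, Iwasawa theory controls the Hecke modules modulo powers of $p$ (\cite{Har}, \cite{Per}). This does not control eigenvalues. For instance, a large nilpotent Jordan block is congruent modulo $p^a$ to a matrix whose eigenvalues all have valuation close to $0$.

We get past this with a global input. Rankin--Selberg theory bounds the discriminant of the Hecke algebra. By the product formula, the congruences between eigenforms then have depth $O(n)$ on average, so that it suffices to know the elementary divisors modulo $p^{O(n)}$. We compare these with determinants over skew fields in characteristic $p$, attached to smaller and smaller discs. The error is $O(n)$ times the increment of the determinant between two consecutive discs. The increments have a finite sum, and we are free to choose among a number of discs proportional to $n$. So the error can be made $o(1)$.

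Using integrality to control small eigenvalues is L\"uck's idea \cite{Luc} in the archimedean case, and our Rankin--Selberg argument is that of Brumley \cite{Bru}. The valuations of Section \ref{charp} are variants of those of \cite{ST}, \cite{AW} and \cite{JN}.

We give two applications. The first bounds the size of the congruences with $\bar\rho$. The second extends Rozensztajn's equality of multiplicities for conjugate extended types to an equality of limit distributions.

Two limitations should be stated. The limit is given by a formula, \eqref{formula} below, but not in closed form. In particular, we do not prove that it has no mass at $\infty$ when the $t_i$ are nonzero divisors modulo $p$; Theorem \ref{size} misses this by a factor $n$. Also, the method says nothing when the weight grows and the level is fixed.

\subsection{Plan of the article}

Section \ref{forms} describes the spaces of forms and states the main theorems. Section \ref{congr} bounds the congruences between eigenforms. Section \ref{charp} constructs the determinants in characteristic $p$. We prove the theorems in Section \ref{proof} and give the applications in Section \ref{appli}.

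\subsection{Notation}

We fix embeddings of $\bar\Q$ in $\mathbb{C}$ and $\bar\Q_p$, and normalize $v_p(p)=1$. Let $E$ be a large finite extension of $\Q_p$, with ring of integers $\O$, uniformizer $\varpi$ and residue field $\F$. Let $\zeta_n$ be a primitive $p^n$-th root of unity and $\tau_n=\zeta_n-1$, so that $v_p(\tau_n)=1/e_n$.

If $\O'$ is a discrete valuation ring and $Z=(Z_0,\dots,Z_k)$ are variables, $\O'_Z$ is the completed valuation ring of the Gauss valuation on $\O'[Z]$.

\section{Automorphic forms in a $p$-adic tower}
\label{forms}

\subsection{The tower and its characters}
\label{tower}

Let $K=\exp(\g)$, where $\g$ is $p^2$ times a $\Z_p$-Lie algebra which is free of rank $d\geq1$. This is a uniform pro-$p$ group, and every $p$-adic Lie group of positive dimension has arbitrarily small open subgroups of this form. We set $K_j=\exp(p^j\g)$.

We fix a basis of $\g$ and identify $\Z_p^d$ with $K_j$ by $x\mapsto\exp(p^jx)$. By the Campbell--Hausdorff formula, the group law of $K_j$ is
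\begin{equation}
\label{law}
x*x'=x+x'+p^jq_j(x,x'),
\end{equation}
where $q_j$ is given by restricted power series with coefficients in $\Z_p$.

Let $n\geq1$ and $j=\lceil n/2\rceil$. For $X\in\g^*=\Hom(\g,\Z_p)$, the formula
\[
\psi_{n,X}(\exp(p^jx))=\zeta_n^{p^j\langle X,x\rangle}
\]
defines a character of the abelian group $K_j/K_n$. Each character is obtained once as $X$ runs through $\g^*/p^{n-j}$. We give $\g^*$ its Haar probability measure.

\begin{rema}
Let $K=1+p^cM_N(\Z_p)$ with $c\geq2$, and identify $\g^*$ with $M_N(\Z_p)$ by the trace. If the characteristic polynomial of $X$ is irreducible modulo $p$ and $n\geq2$, then an irreducible smooth representation of $\GL_N(\Q_p)$ containing $\psi_{n,X}$ is supercuspidal \cite{Car}. These $X$ form a nonempty open set. The same holds over any $p$-adic field.
\end{rema}

\subsection{Automorphic modules}
\label{modules}

Let $F$ be a number field, $S$ a finite set of places, and $N\geq1$. We write $|\q|$ for the norm of a finite place $\q$. Let $\T$ be the polynomial ring over $\Z$ in variables $t_{\q,i}$, for $\q\notin S$ and $1\leq i\leq N$, and let $\T_\O=\T\otimes\O$.

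Fix a real number $\kappa\geq0$ and a finite set of representations of $\GL_N(F\otimes\mathbb{R})$. A homomorphism $\theta:\T\to\bar\Z$ is \emph{cuspidal} if there is a unitary cuspidal representation $\pi$ of $\GL_N(\A_F)$ such that:
\begin{itemize}
\item $\pi_\infty$ is in the fixed set, and the central character is trivial on $\mathbb{R}_{>0}$;
\item $\pi$ is unramified outside $S$, and $\theta(t_{\q,i})$ is $|\q|^{i\kappa}$ times the $i$-th elementary symmetric function of the Satake parameters of $\pi_\q$.
\end{itemize}
The conductor of $\theta$ is the norm of the conductor of $\pi$.

Let $M$ be a free $\O[[K]]$-module of finite rank $r\geq1$, with an action of $\T$ by $\O[[K]]$-linear maps. Let $M_n$ be its module of $K_n$-coinvariants, which has rank $rp^{nd}$ over $\O$. We call $M$ \emph{automorphic} if there is a constant $C_0$ such that, for all $n\geq1$:
\begin{enumerate}
\item $\T$ acts semisimply on $M_n\otimes\bar\Q_p$;
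\item its systems of eigenvalues, counted with multiplicity, are contained in a multiset $\FF_n$ which is stable under $\Gal(\bar\Q/\Q)$ and consists of at most $C_0p^{nd}$ cuspidal systems of conductor at most $p^{C_0n}$.
\end{enumerate}
We also allow $M=0$, for which all the measures below are zero.

\subsection{Global setting}
\label{global}

Let $F^+$ be a totally real field. We consider two kinds of groups $G$ over $F^+$.
\begin{description}
\item[(U)] $F/F^+$ is a CM extension, unramified at all finite places and split above $p$. The group $G$ is a unitary group in $N$ variables for $F/F^+$, compact at infinity and quasi-split at all finite places.
\item[(Q)] $F=F^+$, $N=2$, and $G=B^\times/F^\times$ for a totally definite quaternion algebra $B$, which may be ramified above $p$.
\end{description}

Let $U=\prod U_v$ be a compact open subgroup of $G(\A^\infty_{F^+})$ whose conjugates meet $G(F^+)$ trivially. In case (U) we take $U_v$ hyperspecial at the inert places. Let $\Sigma$ be a nonempty set of places above $p$, and suppose that $K=\prod_{v\in\Sigma}U_v$ is as in Paragraph \ref{tower}. We write $U=U^\Sigma K$. Let $S$ contain the places above $p$ and those where $U_v$ is not hyperspecial.

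Let $\sigma$ be an $\O$-lattice, stable under $U_p=\prod_{v\mid p}U_v$, in the tensor product of an absolutely irreducible algebraic representation and a finite-dimensional smooth representation of $U_p$. Consider the continuous functions
\[
f:G(F^+)\backslash G(\A^\infty_{F^+})\to\sigma
\]
such that $f(gu)=u_p^{-1}f(g)$ for $u\in U^\Sigma$. The group $K$ acts on them by $(uf)(g)=uf(gu)$. The $K_n$-invariants form the usual space $S_n(\sigma)$ of forms of level $U^\Sigma K_n$.

The $\O$-dual $M(\sigma)$ of this space of functions is finite free over $\O[[K]]$, because $U$ acts freely with finitely many orbits. The same construction applies to representations over $\F$. It is an exact functor, and $M(\sigma)/\varpi=M(\bar\sigma)$.

We take $\kappa\in\frac{N-1}{2}+\Z$. The ring $\T$ acts through the spherical Hecke operators, by the Satake isomorphism and unramified base change. The operator $t_{\q,i}$ has coefficients in $\Z[1/|\q|]$. Its eigenvalues are algebraic integers if $\kappa$ is large in terms of the weight, which we assume.

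Let $\m$ be a maximal ideal of $\T_\O$ attached to an absolutely irreducible representation $\bar\rho:G_F\to\GL_N(\F)$.

\begin{prop}
The module $M(\sigma)_\m$ is automorphic.
\end{prop}

\begin{proof}
It is a direct summand of $M(\sigma)$, so it is free. Semisimplicity follows from the unitarity of automorphic representations.

The eigenforms transfer to $\GL_N$, by \cite[Corollaire 5.3]{Lab} in case (U) and by Jacquet--Langlands in case (Q). The transfer is regular algebraic and unramified outside $S$, and at the places of $S$ that are ramified for the form it is given by the local correspondence. Its conductor exponents are therefore $O(n)$. For the forms that lift $\bar\rho$ the transfer is cuspidal, since otherwise the Galois representation would be reducible.

The space $S_n(\sigma)[1/p]$ has dimension $O(p^{nd})$, and has a Hecke-stable model over a number field $E_0$ independent of $n$. Conjugates of regular algebraic cuspidal representations are again cuspidal, with the same conductor and conjugate weight \cite[Th\'eor\`eme 3.13]{Clo}. So the multiset of cuspidal systems in $S_n(\sigma)$ is stable under $\Gal(\bar\Q/E_0)$. We take for $\FF_n$ the sum of its $[E_0:\Q]$ conjugates.
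\end{proof}

\subsection{Spaces of valuations}
\label{spaces}

Let $(R,\gamma)$ be either $(\T_\O,\varpi)$ or $(\T_\O[\tau],\tau)$, where $\tau$ is a variable. Consider the maps $w:R\to[0,\infty]$ such that
\[
w(hh')=w(h)+w(h'),\qquad w(h+h')\geq\min(w(h),w(h')),
\]
and $w(0)=\infty$, $w(\gamma)=1$, $w(\varpi)\geq1$. They form a compact space for pointwise convergence. We call it $\Y_0$ in the first case and $\Y$ in the second. The points of $\Y$ with $w(\varpi)=\infty$ come from systems of eigenvalues with values in valued extensions of $\F((\tau))$.

For an ideal $\ia=(\gamma^b,h_1,\dots,h_k)$ of $R$, set
\[
\varphi_\ia(w)=\min(b,w(h_1),\dots,w(h_k)).
\]
We have $\varphi_{\ia\ib}=\varphi_\ia+\varphi_\ib$ and $\varphi_{\ia+\ib}=\min(\varphi_\ia,\varphi_\ib)$. Hence the $\Q$-span of the $\varphi_\ia$ is stable under $\min$. It contains the rational constants and separates points, so it is dense in the continuous functions by the Stone--Weierstrass theorem. There are only countably many $\varphi_\ia$, as the $h_i$ matter only modulo $\varpi^b$.

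A system of eigenvalues $\theta:\T_\O\to\bar\Z_p$ defines a point $w_\theta$ of $\Y_0$ and, for $n$ large, a point $w_{n,\theta}$ of $\Y$:
\[
w_\theta(h)=\frac{v_p(\theta(h))}{v_p(\varpi)},\qquad
w_{n,\theta}\Bigl(\sum h_i\tau^i\Bigr)=e_nv_p\Bigl(\sum\theta(h_i)\tau_n^i\Bigr).
\]

\subsection{Equidistribution statements}

Let $M$ be automorphic of rank $r$. Sums over systems of eigenvalues are taken with multiplicity.

\begin{theo}
\label{coarse}
The measures $p^{-nd}\sum_\theta\delta_{w_\theta}$ on $\Y_0$, where $\theta$ runs through the systems of eigenvalues of $M_n$, converge weakly.
\end{theo}

Let $j=\lceil n/2\rceil$, and let $\O'$ be the ring of integers of a finite extension of $E(\zeta_n)$. Set $M_{n,X}=\O'\otimes_{\O[[K_j]]}M$, where $K_j$ acts on $\O'$ by $\psi_{n,X}$. It has rank $rp^{jd}$. After inverting $p$, the module $M_n\otimes\O'$ is the direct sum of the $M_{n,X}$ for $X\in\g^*/p^{n-j}$. We define a measure of mass $r$ on $\Y$ by
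\[
\nu_{n,X}=p^{-jd}\sum_{\theta\text{ in }M_{n,X}}\delta_{w_{n,\theta}}.
\]

\begin{theo}
\label{main}
There is a measurable family of positive measures $\mu_X=\mu_X(M)$ on $\Y$, defined for almost all $X\in\g^*$, such that for every continuous function $\varphi$ on $\Y$,
\[
\lim_{n\to\infty}\int_{\g^*}|\nu_{n,X}(\varphi)-\mu_X(\varphi)|\,dX=0.
\]
Each $\mu_X$ has mass $r$ and is supported on $\{w(\varpi)=\infty\}$.
\end{theo}

In particular $\int_W\nu_{n,X}\,dX$ converges to $\int_W\mu_X\,dX$ for every measurable $W\subset\g^*$. For $W=\g^*$ this is the equidistribution of all the systems of $M_n$.

\begin{theo}
\label{linear}
Let $M^1,\dots,M^s$ be automorphic and $n_1,\dots,n_s\in\Z$. Suppose that $\sum n_i[M^i/\varpi]=0$ in the Grothendieck group of finite free $\F[[K]]$-modules with an action of $\T$. Then $\sum n_i\mu_X(M^i)=0$ for almost all $X$.
\end{theo}

As $\sigma\mapsto M(\sigma)_\m$ is exact, these two theorems imply the one in the introduction.

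\section{Congruences between eigenforms}
\label{congr}

\subsection{Truncated determinants}

Let $Q$ be a skew field with a discrete valuation $v$ and a central uniformizer. Let $L$ be a finite free module over its valuation ring, and $A\in\End(L)$. Let $\epsilon_1,\dots,\epsilon_m\in[0,\infty]$ be the valuations of the diagonal entries of the Smith normal form of $A$. We call them the elementary divisors, and set
\[
\ell(A)=\sum\epsilon_i,\qquad\ell_a(A,L)=\sum\min(\epsilon_i,a).
\]
The number $\ell(A)$ is the normalized length of $L/AL$. It is the same for all $A$-stable lattices in $Q\otimes L$, and equals $v(\det A)$ when $Q$ is commutative.

\begin{lemm}
\label{change}
Let $L$ and $L'$ be $A$-stable lattices with $xL\subset L'\subset L$, where $x$ is central. For $a\geq0$ in the value group,
\[
\ell_a(A,L')\leq\ell_{a+v(x)}(A,L)\quad\text{and}\quad\ell_a(A,L)\leq\ell_{a+v(x)}(A,L').
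\]
\end{lemm}

\begin{proof}
Let $z$ be central of valuation $a$. The number $\ell_a(A,L)$ depends only on $A$ modulo $z$, so it is at most $\ell(A+P)$ for every $P\in z\End(L)$. Equality holds for some $P$, as one sees on the Smith form. The first inequality now follows from $xz\End(L)\subset z\End(L')$. For the second, apply the first to $xL'\subset xL\subset L'$.
\end{proof}

\subsection{The discriminant of the Hecke algebra}

\begin{lemm}
\label{RS}
There is a constant $C$ with the following property. Let $H\geq2$, and let $\theta_1,\dots,\theta_l$ be distinct cuspidal systems of conductor at most $H$, with $l\leq H$. Then there are $t_1,\dots,t_l\in\T$ with $\det(\theta_i(t_j))\neq0$ and $|\theta_i(t_j)|\leq H^C$.
\end{lemm}

\begin{proof}
Let $\lambda=(\lambda_\q)_{\q\notin S}$ be a family of partitions with at most $N$ parts, almost all empty, and put $\|\lambda\|=\prod|\q|^{|\lambda_\q|}$. Let $s_\lambda(\pi)$ be the product of the corresponding Schur functions of the Satake parameters of $\pi$.

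There is $t_\lambda\in\T$ with $\theta_i(t_\lambda)=\|\lambda\|^\kappa s_\lambda(\pi_i)$. The Satake parameters have absolute value at most $|\q|^{1/2}$, so $|\theta_i(t_\lambda)|\leq\|\lambda\|^{\kappa+N+1}$. It therefore suffices to show that the vectors $(s_\lambda(\pi_i))_{\|\lambda\|\leq2x}$ are linearly independent for some $x\leq H^{O(1)}$.

Fix a smooth function $\phi\geq0$ supported in $[1/2,2]$ with $\phi(1)=1$, and consider the Gram matrix
\[
\Gamma_{ij}=\sum_\lambda\phi(\|\lambda\|/x)\,s_\lambda(\pi_i)\bar{s_\lambda(\pi_j)}.
\]
By Cauchy's identity, $\sum_\lambda s_\lambda(\pi_i)\bar{s_\lambda(\pi_j)}\|\lambda\|^{-s}=L^S(s,\pi_i\times\pi_j^\vee)$.

We use the following standard facts, collected in \cite{Bru}. For $i\neq j$, the function $L(s,\pi_i\times\pi_j^\vee)$ is entire of finite order and has a functional equation. Its conductor is $O(H^{2N})$ by \cite{BH}. The inverse roots of its Euler factor at any finite place $\q$ have absolute value at most $|\q|$. In our case the gamma factors lie in a fixed finite set. It follows that $L^S$ is $O(H^c(1+|s|)^c)$ on the line $\operatorname{Re}s=-3$, for a constant $c$. By Mellin inversion and a shift to this line, $\Gamma_{ij}=O(H^cx^{-3})$ for $i\neq j$.

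Fix $\q_0\notin S$ and take $x=|\q_0|^{Nb}$ with $b$ an integer. Let $\lambda$ be $(b,\dots,b)$ at $\q_0$ and empty elsewhere. Then $\|\lambda\|=x$ and $|s_\lambda(\pi_i)|=1$, so $\Gamma_{ii}\geq1$. For a suitable $x\leq H^{O(1)}$ the matrix $\Gamma$ is thus strictly diagonally dominant, hence invertible.
\end{proof}

Suppose moreover that $\{\theta_1,\dots,\theta_l\}$ is stable under $\Gal(\bar\Q/\Q)$. Then the square of the determinant is a nonzero rational integer, so
\begin{equation}
\label{disc}
v_p(\det(\theta_i(t_j)))=O(l\log H).
\end{equation}

In the rest of this section $M$ is automorphic and lengths are normalized by $v_p$. Let $\O'$ be the ring of integers of a finite extension of $E$ containing the values of the systems in $\FF_n$. Let $L$ be a $\T$-stable $\O'$-lattice in $M_n\otimes\O'[1/p]$. Its rank is $m=rp^{nd}$.

\begin{prop}
\label{index}
Let $L_0\subset L$ be the sum of the eigenspaces $L[\theta]$. Then $L/L_0$ has length at most $C_1nm$, where $C_1$ depends only on $M$.
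\end{prop}

\begin{proof}
Let $\theta_1,\theta_2,\dots$ be the distinct elements of $\FF_n$, ordered so that their multiplicities $m_i$ in $\FF_n$ are nonincreasing. Among the elements of $\T\otimes\O'$ killed by $\theta_1,\dots,\theta_{i-1}$, choose $t_i$ with $c_i=v_p(\theta_i(t_i))$ minimal. Then $c_1+\dots+c_l$ is the length of the cokernel of
\[
(\theta_1,\dots,\theta_l):\T\otimes\O'\to\O'^l.
\]
If $m_l>m_{l+1}$, the set $\{\theta_1,\dots,\theta_l\}$ is Galois stable, and this length is $O(nl)$ by \eqref{disc}. Summation by parts gives
\[
\sum_im_ic_i=\sum_l(m_l-m_{l+1})(c_1+\dots+c_l)=O\Bigl(n\sum_im_i\Bigr)=O(nm).
\]

Let $L^i$ be the intersection of $L$ with the sum of the first $i$ eigenspaces of $L[1/p]$. Then $t_iL^i\subset L[\theta_i]$, and $t_i$ acts on $L^i/L^{i-1}$ by $\theta_i(t_i)$. This quotient has rank at most $m_i$. So the image of $L[\theta_i]$ in it has colength at most $m_ic_i$, and the result follows.
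\end{proof}

\subsection{Recovering the eigenvalues from a truncation}

Let $\beta\in\O'$ be nonzero and let $h_1,\dots,h_k\in\T\otimes\O'$. We extend scalars to $\O'_Z$ and consider
\[
A=Z_0\beta+Z_1h_1+\dots+Z_kh_k.
\]
Its eigenvalue on $L[\theta]$ has valuation $\min(v_p(\beta),v_p(\theta(h_1)),\dots,v_p(\theta(h_k)))$.

\begin{prop}
\label{truncate}
There is a constant $C_2$, depending only on $M$, such that for $0<\delta\leq1$ and $a\geq v_p(\beta)+C_2n/\delta$,
\[
\ell_a(A,L)\leq v_p(\det A)\leq\ell_a(A,L)+\delta m\,v_p(\beta).
\]
\end{prop}

\begin{proof}
The first inequality is clear. Let $c=\lceil C_1n/\delta\rceil$ and $L'=L_0+p^cL$. By Proposition \ref{index}, at most $\delta m$ of the cyclic factors of $L/L_0$ have length greater than $c$. So $L'/L_0$ is generated by at most $\delta m$ elements.

Take a basis of $L_0$ made of eigenvectors. At least $(1-\delta)m$ of them are then linearly independent in the reduction of $L'$ modulo the maximal ideal. They span a saturated $A$-stable submodule $P$ of $L'$, on which $A$ is diagonal. All the eigenvalues of $A$ have valuation at most $v_p(\beta)$. Hence
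\[
v_p(\det A)-\delta m\,v_p(\beta)\leq v_p(\det A|_P)=\ell_{v_p(\beta)}(A,P).
\]

The last term is the length of the kernel of $A$ on $P/\beta P$, which embeds in $L'/\beta L'$. So it is at most $\ell_{v_p(\beta)}(A,L')$. By Lemma \ref{change}, this is at most $\ell_{v_p(\beta)+c}(A,L)$. We can take $C_2=C_1+1$.
\end{proof}

\section{Determinants in characteristic $p$}
\label{charp}

\subsection{Valuations on the Iwasawa algebra}
\label{valuations}

Let $\Bbbk=\F(Z_0,\dots,Z_k)$ and $\Omega_j=\Bbbk[[\tau]][[K_j]]$. We view elements of $\Omega_j$ as measures on $\Z_p^d$. The Amice transform
\[
f\mapsto\int(1+u)^x\,df(x),\qquad(1+u)^x=\prod_i(1+u_i)^{x_i},
\]
identifies $\Omega_j$ with $\Bbbk[[\tau,u_1,\dots,u_d]]$ as a $\Bbbk[[\tau]]$-module. We write $f*g$ for the product of $\Omega_j$ and $fg$ for the product of power series.

Fix $X\in\g^*=\Z_p^d$ and an integer $\rho\geq1$. Put $y_i=1+u_i-(1+\tau)^{p^jX_i}$, and define
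\[
\omega\Bigl(\sum_\alpha f_\alpha y^\alpha\Bigr)=\min_\alpha\bigl(v_\tau(f_\alpha)+p^j\rho|\alpha|\bigr).
\]
This is a Gauss valuation for the product $fg$. The inclusion $\Omega_{j+1}\subset\Omega_j$ sends $y_i$ to $y_i^p$, so it preserves $\omega$. Note that $\omega(u_i)\geq p^j$.

\begin{lemm}
\label{almost}
If $p^j\geq4pd\rho$, then $\omega(f*g-fg)\geq\omega(f)+\omega(g)+p^{2j}/2$ for all $f,g\in\Omega_j$.
\end{lemm}

\begin{proof}
Let $f_a$ be the restriction of the measure $f$ to a coset $a$ of $p^l\Z_p^d$. The map $f\mapsto f_a$ is linear over
\[
\Bbbk[[\tau,u_1^{p^l},\dots,u_d^{p^l}]]=\Bbbk[[\tau,y_1^{p^l},\dots,y_d^{p^l}]].
\]
Expanding $f$ over this ring in the basis of the $y^\alpha$ with $\alpha_i<p^l$, we find
\[
\omega(f_a)\geq\omega(f)-dp^{l+j}\rho.
\]

By \eqref{law},
\[
f*g=\iint(1+u)^{x+x'}(1+u)^{p^jq_j(x,x')}\,df(x)\,dg(x').
\]
Let $q^{(l)}$ be the representative of $q_j(x,x')$ modulo $p^l$ with entries in $[0,p^l)$, and set
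\[
\Phi_l=(1+u)^{p^jq^{(l)}}-(1+u)^{p^jq^{(l-1)}}.
\]
Then $\Phi_l$ depends only on $(x,x')$ modulo $p^l$. It lies in the ideal generated by the $u_i^{p^{j+l-1}}$, so $\omega(\Phi_l)\geq p^{2j+l-1}$. We have
\[
f*g-fg=\sum_{l\geq1}\ \sum_{a,a'\bmod p^l}\Phi_l(a,a')f_ag_{a'}.
\]
A term of index $l$ has valuation at least $\omega(f)+\omega(g)+p^{j+l}(p^{j-1}-2d\rho)$. The last summand is at least $p^{2j+l-1}/2$.
\end{proof}

Let $j_0$ be the least integer with $p^{j_0}\geq4pd\rho$, and let $j\geq j_0$. By the lemma, $\omega$ is a valuation on the ring $\Omega_j$. This ring is complete and its graded ring is $\Bbbk[\tau,y]$, so it is a noetherian domain.

Let $Q_j$ be its skew field of fractions and $Q_j^\circ$ the valuation ring. The element $\tau$ is a central uniformizer, and the residue field is $\Bbbk(\tilde y)$ with $\tilde y_i=y_i/\tau^{p^j\rho}$. Let $P_j^\circ$ be the valuation ring of $\omega$ in the fraction field of the commutative ring $\Bbbk[[\tau,u]]$.

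\begin{lemm}
\label{skew}
Let $j\geq j_0$.
\begin{enumerate}
\item For every integer $1\leq B\leq p^{2j}/2$, the Amice transform induces a ring isomorphism $Q_j^\circ/\tau^B\simeq P_j^\circ/\tau^B$. Both rings are the localization of $(\F[\tau]/\tau^B)[Z,\tilde y]$ at $(\tau)$.
\item We have $Q_{j_0}=Q_j\otimes_{\Omega_j}\Omega_{j_0}$. The ring $Q_{j_0}^\circ$ is free of rank $p^{(j-j_0)d}$ over $Q_j^\circ$, and $\tau^{dp^j\rho}Q_{j_0}^\circ\subset Q_j^\circ\Omega_{j_0}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\Omega^\circ$ be the set of $f\in\Omega_j[1/\tau]$ with $\omega(f)\geq0$. By Lemma \ref{almost}, the two products agree on $\Omega^\circ/\tau^B=(\Bbbk[\tau]/\tau^B)[\tilde y]$. Every element of $Q_j^\circ$ or $P_j^\circ$ is a fraction of elements of $\Omega^\circ$ whose denominator has valuation $0$. So both quotients are the localization of $\Omega^\circ/\tau^B$ at $(\tau)$.

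(2) Since $K_j$ is normal, $Q_j\Omega_{j_0}=\bigoplus_{g\in K_{j_0}/K_j}Q_jg$ is a subring of $Q_{j_0}$. It is a domain of finite dimension over $Q_j$, hence a skew field, hence equal to $Q_{j_0}$.

Use the variables of level $j_0$. The residue field of $Q_j$ is generated by the $\tilde y_i^{p^{j-j_0}}$. So the $\tilde y^\alpha$ with $\alpha_i<p^{j-j_0}$ reduce to a basis of the residue extension. Their number is $[Q_{j_0}:Q_j]$, so they form a basis of $Q_{j_0}^\circ$ over $Q_j^\circ$. Finally $\tau^{dp^j\rho}\tilde y^\alpha\in\Omega_{j_0}$.
\end{proof}

\subsection{The function $V$}
\label{functionV}

Let $\bar M$ be a free $\F[[K]]$-module of rank $r$ with an action of $\T$. Fix $b\geq1$ and $h_1,\dots,h_k\in\T_\O[\tau]$, and set
\begin{equation}
\label{operator}
A=Z_0\tau^b+Z_1h_1+\dots+Z_kh_k.
\end{equation}
It acts on $L_j=Q_j^\circ\otimes_{\F[[K_j]]}\bar M$, which has rank $rp^{jd}$. We define
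\[
V(X,\rho)=p^{-j_0d}\,\ell(A\mid L_{j_0}).
\]

Choose a basis of $\bar M$ over $\F[[K_j]]$. Let $A_j$ be the matrix of $A$ in this basis, viewed as a matrix of commutative power series.

\begin{prop}
\label{stable}
\begin{enumerate}
\item We have $0\leq V(X,\rho)\leq rb$.
\item Put $B_j=rb(4p^2d\rho)^d+dp^j\rho$. If $j\geq j_0$ and $B_j+1\leq p^{2j}/2$, then the elementary divisors of $A_j$ over $P_j^\circ$ are at most $B_j$, and their sum is $p^{jd}V(X,\rho)$.
\item The function $V(X,\rho)$ is nondecreasing in $\rho$. For $\rho\leq p^i$ it depends only on $X$ modulo $p^i$.
\item It is additive in short exact sequences of modules $\bar M$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{skew}(2), $L_j$ and $L_{j_0}$ are $Q_j^\circ$-lattices in the same space, and
\[
\tau^{dp^j\rho}L_{j_0}\subset L_j\subset L_{j_0}.
\]
Lengths over $Q_j^\circ$ are $p^{(j-j_0)d}$ times lengths over $Q_{j_0}^\circ$.

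Fix an integer $a\geq0$, and take $j$ so large that $a+dp^j\rho\leq p^{2j}/2$. Lemmas \ref{change} and \ref{skew}(1) give
\[
p^{(j-j_0)d}\ell_a(A,L_{j_0})\leq\ell_{a+dp^j\rho}(A,L_j)\leq\omega(\det A_j)\leq brp^{jd}.
\]
The last inequality holds because the leading term of $\det A_j$ in $Z_0$ is $(Z_0\tau^b)^{rp^{jd}}$. Letting $a$ grow, we obtain (1).

In particular $A$ is invertible over $Q_{j_0}$, and its elementary divisors on $L_{j_0}$ are at most $rbp^{j_0d}\leq rb(4p^2d\rho)^d$. Hence $\tau^{B_j}A^{-1}$ preserves $L_j$. So the elementary divisors of $A$ on $L_j$ are at most $B_j$. Their sum does not depend on the lattice, so it is $p^{jd}V(X,\rho)$. They can be read modulo $\tau^{B_j+1}$, and (2) follows from Lemma \ref{skew}(1).

By (2), $V(X,\rho)=p^{-jd}\omega(\det A_j)$ for large $j$. A Gauss valuation is nondecreasing in $\rho$, and it does not change when the centre moves within the disc. This gives (3). Finally (4) follows from the snake lemma, as $A$ is injective.
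\end{proof}

We set $V(X)=\lim_{\rho\to\infty}V(X,\rho)$. It is a bounded measurable function on $\g^*$.

\section{Proof of the main theorems}
\label{proof}

\subsection{The fixed scale}
\label{fixed}

We use Harris's estimate (\cite{Har}; see also \cite{BLLS}). Let $P$ be a square matrix over the Iwasawa algebra of $K$ with coefficients in a field of characteristic $p$, and suppose $P$ invertible over the skew field of fractions. Then the map induced by $P$ on $K_n$-coinvariants has corank $O(p^{n(d-1)})$.

\begin{proof}[Proof of Theorem \ref{coarse}]
Let $\ia=(\varpi^b,h_1,\dots,h_k)$ and $A=Z_0\varpi^b+\sum Z_ih_i$. Normalize $v(\varpi)=1$. The integral of $\varphi_\ia$ against the $n$-th measure is $p^{-nd}v(\det A\mid M_n)$. By Paragraph \ref{spaces}, it suffices to show that this converges.

The $\varpi$-adic valuation of the noetherian domain $\O_Z[[K]]$ extends to its skew field of fractions. Put $A$ in Smith form over the valuation ring and clear denominators. We obtain
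\[
PAP'=s\cdot\operatorname{diag}(\varpi^{\epsilon_1},\dots,\varpi^{\epsilon_r}),
\]
where $P$, $P'$ and $s$ have entries in $\O_Z[[K]]$, and Harris's estimate applies to their reductions modulo $\varpi$.

Multiplying by a square matrix of corank $c$ modulo $\varpi$ increases $\ell_a$ by an amount between $0$ and $ac$. So, uniformly in the integer $a\geq1$,
\[
p^{-nd}\ell_a(A,M_n)=\sum_i\min(\epsilon_i,a)+O(ap^{-n}).
\]
The left side is at most $rb$, so the $\epsilon_i$ are finite. Now apply Proposition \ref{truncate} with $\delta=p^{-n/2}$. It gives $p^{-nd}v(\det A\mid M_n)=\sum\epsilon_i+O(np^{-n/2})$.
\end{proof}

\subsection{Small values on a grid}

The next lemma is a valuative form of the Schwartz--Zippel lemma with multiplicities (compare \cite{DKSS}).

\begin{lemm}
\label{grid}
Let $R$ be a complete discrete valuation ring, and let $a,h\geq0$ be in its value group. Let $Y_1,\dots,Y_d$ be subsets of $R$ with $q$ elements each. Suppose that for all $i$ and all $\eta\in Y_i$,
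\[
\sum_{\eta'\in Y_i\setminus\{\eta\}}v(\eta-\eta')\leq h.
\]
Let $\Delta\in R\langle y_1,\dots,y_d\rangle$ have nonzero reduction, of total degree $D$. For $\eta\in\prod Y_i$, let $v_{\eta,a}$ be the Gauss valuation of the polydisc $v(y_i-\eta_i)\geq a$. Then
\[
\sum_\eta v_{\eta,a}(\Delta)\leq d^2Dq^{d-1}(a+2h).
\]
\end{lemm}

\begin{proof}
Let $s$ be a large integer and $W_i=\prod_{\eta\in Y_i}(y_i-\eta)$. Let $x\in R$ have valuation $a$. Consider the two algebras
\[
L=R\langle y\rangle/(W_1^s,\dots,W_d^s),\qquad L'=\prod_\eta R[z]/(z_1^s,\dots,z_d^s).
\]
Both are free of rank $(sq)^d$. The substitutions $y=\eta+xz$ embed $L$ in $L'$.

We claim that $L'/L$ is killed by the elements of valuation $ds(a+2h)$. By taking tensor products, it suffices to treat $d=1$. The polynomial $\prod_{\eta'\neq\eta}(y-\eta')^s$ is zero in all factors of $L'$ except that of $\eta$. Its inverse modulo $(y-\eta)^s$ has coefficients of valuation at least $-2sh$. So the idempotent of $\eta$ is in $L$ after multiplication by an element of valuation $2sh$. The powers $z^i$ with $i<s$ cost at most $sa$ more. This proves the claim.

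Modulo the maximal ideal, multiplication by $\Delta$ on $L$ is injective on the polynomials of degree less than $sq-D$ in each variable. So its corank is at most $dD(sq)^{d-1}$. On the other hand, in the factor $\eta$ of $L'$ the element $\Delta$ is divisible by a scalar of valuation $v_{\eta,a}(\Delta)$. Let $B=\max_\eta v_{\eta,a}(\Delta)$, which does not depend on $s$. By Lemma \ref{change},
\[
s^d\sum_\eta v_{\eta,a}(\Delta)\leq\ell_B(\Delta,L')\leq\bigl(B+ds(a+2h)\bigr)\,dD(sq)^{d-1}.
\]
We divide by $s^d$ and let $s\to\infty$.
\end{proof}

\subsection{Passing to characteristic zero}

Fix $\ia=(\tau^b,h_1,\dots,h_k)$. Let $A$ be as in \eqref{operator}, and let $V$ be attached to $\bar M=M/\varpi$. Let $n$ be large and $j=\lceil n/2\rceil$. We specialize $\tau$ to $\tau_n$, and \emph{from now on we normalize the valuation by $v(\tau_n)=1$}. Then
\begin{equation}
\label{potential}
\nu_{n,X}(\varphi_\ia)=p^{-jd}v(\det A\mid M_{n,X}).
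\end{equation}

Choose a basis of $M$ over $\O[[K_j]]$, and apply the Amice transform to the entries of the matrix of $A$. We get a matrix $\mathcal{A}(u)$ over $\O[[u]][\tau,Z]$ which lifts $A_j$. The character $\psi_{n,X}$ is evaluation of the Amice transform at $1+u_l=\zeta_n^{p^jX_l}$. So the value of $\mathcal{A}$ at this point is the matrix of $A$ on $M_{n,X}$.

Let $\mathcal{A}_{X,\rho}$ be the matrix over $\O'_Z\langle\tilde y\rangle$ obtained by substituting
\[
1+u_l=\zeta_n^{p^jX_l}+\tau_n^{p^j\rho}\tilde y_l,
\]
and let $\Delta_{X,\rho}$ be its determinant.

\begin{lemm}
\label{lift}
For $n$ large, for all $X$ and all integers $1\leq\rho\leq p^{n/4d}$, the Gauss valuation of $\Delta_{X,\rho}$ is $p^{jd}V(X,\rho)$.
\end{lemm}

\begin{proof}
In this range $j\geq j_0$ and $B=B_j+1=O(p^{3n/4})$. So for $n$ large, $B$ is less than both $p^{2j}/2$ and $v(\varpi)=e_nv_p(\varpi)$.

We thus have a ring homomorphism $\F[\tau]/\tau^B\to\O'/\tau_n^B$ sending $\tau$ to $\tau_n$. It extends to a homomorphism from $P_j^\circ/\tau^B$ to the valuation ring of the Gauss valuation in $(Z,\tilde y)$, taken modulo $\tau_n^B$. This homomorphism sends $A_j$ to $\mathcal{A}_{X,\rho}$, and so carries a Smith form of the first matrix to one of the second. By Proposition \ref{stable}(2), the elementary divisors are less than $B$ and have the required sum.
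\end{proof}

Evaluating at $\tilde y=0$ and using \eqref{potential}, we get
\begin{equation}
\label{lower}
\nu_{n,X}(\varphi_\ia)\geq V(X,\rho)\qquad\text{for }\rho\leq p^{n/4d}.
\end{equation}

For the opposite inequality we introduce the increments
\[
g_i(X)=V(X,p^i)-V(X,p^{i-1})\geq0,\qquad g_i=\int g_i(X)\,dX.
\]

\begin{prop}
\label{upper}
Let $n$ be large, $1\leq i\leq n/4d$, and let $a\geq0$ be an integer. Then
\[
p^{-jd}\int\ell_a(A,M_{n,X})\,dX\leq\int V(X,p^i)\,dX+2d^2(ap^{-n}+2n)\,g_i.
\]
\end{prop}

\begin{proof}
Fix $X$ and write $\Delta_{X,p^i}=\tau_n^{p^{jd}V(X,p^i)}\Delta$. By Lemma \ref{lift}, $\Delta$ is integral with nonzero reduction. Let $D$ be the degree of this reduction.

The series $\Delta_{X,p^{i-1}}$ is obtained from $\Delta_{X,p^i}$ by dividing the variables by $\tau_n^{p^j(p^i-p^{i-1})}$. Looking at a monomial of degree $D$ in $\Delta$ with unit coefficient, we find $Dp^j(p^i-p^{i-1})\leq p^{jd}g_i(X)$. Hence
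\begin{equation}
\label{degree}
D\leq2p^{jd-j-i}g_i(X).
\end{equation}

Put $q=p^{n-j-i}$. There are $q^d$ classes $X'$ modulo $p^{n-j}$ with $X'\equiv X\pmod{p^i}$. They correspond to the grid of points $\eta$ with coordinates
\[
\eta_l=\bigl(\zeta_n^{p^jX'_l}-\zeta_n^{p^jX_l}\bigr)/\tau_n^{p^{j+i}}\in\O'.
\]
The product of the $1-\xi$ over the nontrivial $q$-th roots of unity $\xi$ is $q$. So Lemma \ref{grid} applies with $h=ne_n$.

On the polydisc $v(\tilde y-\eta)\geq a$, the matrix $\mathcal{A}_{X,p^i}$ is congruent modulo $\tau_n^a$ to the matrix of $A$ on $M_{n,X'}$. Therefore
\[
\ell_a(A,M_{n,X'})\leq v_{\eta,a}(\Delta_{X,p^i})=p^{jd}V(X,p^i)+v_{\eta,a}(\Delta).
\]
By Lemma \ref{grid} and \eqref{degree}, the mean of the last term over the grid is at most
\[
d^2Dq^{-1}(a+2ne_n)\leq2d^2p^{jd}(ap^{-n}+2n)\,g_i(X).
\]
It remains to average over $X$ modulo $p^i$.
\end{proof}

\subsection{End of the proof}

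\begin{proof}[Proof of Theorems \ref{main} and \ref{linear}]
Let $0<\delta\leq1$. We apply Proposition \ref{truncate} to the lattice $L=\bigoplus_XM_{n,X}$, with $\beta=\tau_n^b$. In the present normalization we can take $a=b+\lceil C_2ne_n/\delta\rceil$. Then $ap^{-n}=O(n/\delta)$. Combining this with \eqref{potential}, \eqref{lower} and Proposition \ref{upper}, we get for $1\leq i\leq n/4d$
\begin{equation}
\label{final}
\int|\nu_{n,X}(\varphi_\ia)-V(X,p^i)|\,dX\leq\delta rb+C\,\frac{ng_i}{\delta},
\end{equation}
where $C$ does not depend on $n$, $i$ or $\delta$.

By Proposition \ref{stable}, $\sum_ig_i\leq rb$. Choose $i=i_n$ in $[n/8d,n/4d]$ with $g_i$ minimal. Then $ng_{i_n}=O(\sum_{i\geq n/8d}g_i)$, which tends to $0$. Moreover $V(X,p^{i_n})$ tends to $V(X)$ in $L^1$, by dominated convergence. Letting $n\to\infty$ and then $\delta\to0$ in \eqref{final}, we see that $\nu_{n,X}(\varphi_\ia)$ tends to $V(X)$ in $L^1(\g^*)$.

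There are countably many functions $\varphi_\ia$. So along a subsequence, for almost all $X$, the numbers $\nu_{n,X}(\varphi_\ia)$ converge for every $\ia$. The $\varphi_\ia$ span a dense subspace and the $\nu_{n,X}$ have mass $r$. Hence for these $X$ the subsequence converges weakly to a positive measure $\mu_X$ of mass $r$, and for almost all $X$
\begin{equation}
\label{formula}
\mu_X(\varphi_\ia)=\lim_{\rho\to\infty}V(X,\rho).
\end{equation}
The convergence in $L^1$ of the whole sequence extends by density from the $\varphi_\ia$ to all continuous functions. The assertion on the support holds because $w_{n,\theta}(\varpi)=e_nv_p(\varpi)$ tends to infinity. This proves Theorem \ref{main}.

The right side of \eqref{formula} depends only on $M/\varpi$, and is additive by Proposition \ref{stable}(4). This proves Theorem \ref{linear}.
\end{proof}

\section{Applications}
\label{appli}

In this section $M=M(\sigma)_\m$ is as in Paragraph \ref{global}.

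\subsection{The size of the congruences}

\begin{theo}
\label{size}
Let $t\in\m$ act injectively on $M/\varpi$. There are constants $c,C>0$ such that for all integers $n,\lambda\geq1$:
\begin{enumerate}
\item every eigenform $f$ in $S_n(\sigma)_\m$ satisfies $v_p(t(f))\geq cp^{-n}$;
\item in a basis of eigenforms, the proportion of $f$ with $v_p(t(f))\geq\lambda np^{-n}$ is at most $C(\lambda^{-1/2}+p^{-n})$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $J$ be the maximal ideal of $\O[[K]]$. There is an integer $s$ with $t^sM\subset JM$. As $K$ is uniform, $J^{dp^n}M_n\subset\varpi M_n$. So $t^{sdp^n}$ is divisible by $\varpi$ on $M_n$, which gives (1).

For (2), enlarge $\O'$ so that it contains an element $\beta$ with $v_p(\beta)=\lambda np^{-n}$, and let $A=Z_0\beta+Z_1t$. The number of forms in question is at most $v_p(\det A)/v_p(\beta)$. By Harris's estimate, $\ell_a(A,M_n)=O(ap^{n(d-1)})$. By Proposition \ref{truncate}, the proportion is therefore $O(\delta+p^{-n}+1/(\delta\lambda))$. We take $\delta=\lambda^{-1/2}$.
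\end{proof}

\begin{rema}
In case (U) the measure $\int\mu_X\,dX$ has no atom. Indeed, let $\q\notin S$ be split over $F^+$, and let $\alpha$ generate a positive power of $\q$ and be close to $1$ at the places of $S$. The central element $\alpha/\bar\alpha$ of $G(F^+)$ shows that some $t\in\T_\O$ acts on $M$ as a central element $\exp(x)\neq1$ of $K$.

The eigenvalues of $t$ on $M_{n,X}$ are $\zeta_n^{\langle X,x\rangle}$ times $p^{\lceil n/2\rceil}$-th roots of unity. So $\mu_X$ is carried by the locus $t=(1+\tau)^{\langle X,x\rangle}$. These loci are disjoint for distinct values of $\langle X,x\rangle$, and each value is taken on a set of measure zero.
\end{rema}

\subsection{Conjugate extended types}

We are now in case (Q), with $p>2$. Suppose that $B$ is ramified at a place $v_0\mid p$ which is not in $\Sigma$. The group $G(F_{v_0})$ is compact, and we take it as $U_{v_0}$. Let $\xi$ be its unramified quadratic character.

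Let $\sigma=\sigma_0\otimes\sigma'$, where $\sigma'$ is a representation at the other places above $p$. We take for $\sigma_0$ a lattice in the tensor product of an irreducible smooth representation and an irreducible algebraic representation of $U_{v_0}$.

The Galois representations of the forms in $S_n(\sigma)_\m$ have fixed Hodge--Tate weights at $v_0$, and a fixed discrete series extended type in the sense of \cite{Roz}. Replacing $\sigma$ by $\xi\sigma$ replaces this type by its conjugate. For the Steinberg type, this changes the sign of the Atkin--Lehner eigenvalue at $v_0$.

\begin{theo}
Suppose that $\bar\rho|_{G_{F_{v_0}}}$ is not a twist of an extension of the trivial character by the cyclotomic character. Then $\mu_X(M(\sigma)_\m)=\mu_X(M(\xi\sigma)_\m)$ for almost all $X$.
\end{theo}

\begin{proof}
The irreducible representations $\chi$ of $U_{v_0}$ in characteristic $p$ factor through a dihedral group of order $2(q+1)$, where $q$ is the cardinality of the residue field at $v_0$. Those of dimension $2$ satisfy $\xi\chi\simeq\chi$. The others are characters of order at most $2$ (see \cite[Paragraph 3.3]{Roz}).

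Let $\chi$ be such a character, lifted to $\O$. Suppose that $M(\chi\otimes\sigma')_\m\neq0$. Then $\bar\rho$ comes from a Hilbert modular form which is a twist of Steinberg at $v_0$ and has weight $2$ at the embeddings above $v_0$. By \cite{Sai}, its Galois representation at $v_0$ is a twist of a semi-stable non-crystalline representation with Hodge--Tate weights $(0,1)$. It is then a twist of an extension of the trivial character by the cyclotomic character, contrary to the hypothesis.

So only the $\chi$ of dimension $2$ contribute, and the modules $M(\bar\sigma)_\m$ and $M(\xi\bar\sigma)_\m$ have the same class in the Grothendieck group. We conclude by Theorem \ref{linear}.
\end{proof}

The equality of the total masses is the global counterpart of the equality of multiplicities in \cite[Paragraph 3.5]{Roz}.

\end{document}
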